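\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\CC{\mathbb{C}}
\def\dd{\,\mathrm{d}}
\def\Hole{\mathrm{Hole}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title{The hole probability of hyperbolic Gaussian analytic functions of low intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that the hyperbolic Gaussian analytic function of intensity $L$ has no zeros in the disc of radius $r$, as $r\to1$. Its logarithmic asymptotics are known for $L\ge1$, whereas for $0<L<1$ the bounds of Buckley, Nishry, Peled and Sodin differ by a factor of two. We settle this remaining case. We find the leading constant and the next term, with an error that is smaller by a power of $1-r$. The formula holds for every Gaussian Taylor series whose variances are of order $n^{L-1}$, without any regularity or monotonicity. The proof combines a splitting of the spectrum with the Gaussian correlation inequality.
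\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The hole problem for a random analytic function asks how likely it is that a large domain contains no zeros. It is a basic test of the rigidity of the zero set, and it is the complex counterpart of the persistence and hard wall problems for real Gaussian processes. We refer to the book \cite{HKPV} for background.

Our approach comes from the theory of small deviations. To estimate the probability that sums of a stationary Gaussian sequence stay in a strip, Aurzada and Lifshits \cite{AL} split the spectrum into three bands and isolate the part that carries the cost. They cut time into blocks and use the Gaussian correlation inequality \cite{Royen,LM} to confine a remainder at negligible cost. We adapt this scheme to the hole event, which is not convex.

Let $(\zeta_n)$ be independent standard complex Gaussian variables, so that $\P\{|\zeta_n|^2>t\}=e^{-t}$, and let
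\[
  F(z)=\sum_{n\ge0}a_n\zeta_nz^n,\qquad |z|<1 .
\]
The \emph{hyperbolic Gaussian analytic function} of intensity $L>0$ corresponds to
\begin{equation}\label{hyp}
  a_n^2=\frac{L(L+1)\cdots(L+n-1)}{n!}\,.
\end{equation}
The law of its zero set is invariant under all isometries of the hyperbolic disc. We are interested in the event
\[
  \Hole(r):=\{F(z)\ne0\ \text{for all}\ |z|\le r\},\qquad r\to1 .
\]

The answer depends on the position of $L$ relative to $1$. For $L=1$, Peres and Vir\'ag \cite{PV} showed that the zeros are determinantal, which gives
\[
  -\ln\P\{\Hole(r)\}\sim\frac{\pi^2}{12}\,\frac1{1-r}\,.
\]
For $L>1$, Buckley, Nishry, Peled and Sodin \cite[Theorem 1]{BNPS} proved that
\[
  -\ln\P\{\Hole(r)\}\sim\frac{(L-1)^2}{4}\,\frac1{1-r}\,\ln^2\frac1{1-r}\,.
\]
For $0<L<1$, the same theorem gives the order but leaves the constant open:
\begin{equation}\label{gap}
  \frac{1-L-o(1)}{2^{L+1}}\le
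  \frac{-\ln\P\{\Hole(r)\}}{(1-r)^{-L}\ln\frac1{1-r}}
  \le\frac{1-L+o(1)}{2^{L}}\,.
\end{equation}
To our knowledge, \eqref{gap} has not been improved since. This last regime is our subject.

We briefly describe the surrounding literature. For the Gaussian entire function, the order of the logarithm of the hole probability is due to Sodin and Tsirelson \cite{ST} and the constant to Nishry \cite{Nishry}. Recent work treats other entire functions \cite{Du} and the determinantal case \cite{Chen}. The closest work is \cite{BNPS}. There the hole is produced by making $|F(0)|$ larger than the rest of the series, and a Gaussian correlation inequality is already used for this purpose. The converse estimate in \cite{BNPS} rests on the mean value property of $\ln|F|$ and on negative moments at equally spaced points; we borrow both devices in Lemma~\ref{l:log} and its application. The mechanism of a large constant mode is analogous to the entropic repulsion of the lattice free field \cite{BDZ}, see also \cite{LiShi}. Splitting off a white noise is familiar from persistence problems \cite{FF}, and the approximation of a Gaussian analytic function by independent local pieces was used in \cite{NSV}.

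The results are stated in Sections~\ref{s:hyp}--\ref{s:cond}. Section~\ref{s:main} proves the central one, Theorem~\ref{t:cond}, and Section~\ref{s:end} deduces the others.

\subsection{The hyperbolic case}\label{s:hyp}

Our first result shows that the right-hand bound in \eqref{gap} is sharp, and it identifies the next term.

\begin{thm}\label{t:hyp}
Let $F$ be the hyperbolic Gaussian analytic function of intensity $L\in(0,1)$. There is $\alpha>0$ such that, as $r\to1$,
\[
  -\ln\P\{\Hole(r)\}=\frac1{(1-r^2)^L}
  \Big[(1-L)\ln\frac1{1-r^2}+1+\ln L+O\big((1-r)^\alpha\big)\Big].
\]
\end{thm}

\subsection{General coefficients}

Hyperbolic invariance plays no role in the proof. From now on we only assume that, for some $0<L<1$ and $\theta,\Theta>0$,
\begin{equation}\label{ass}
  a_0=1,\qquad 2\theta\,n^{L-1}\le a_n^2\le\Theta\,n^{L-1}\quad(n\ge1),
\end{equation}
with $a_n>0$. The condition $a_0=1$ is a normalization. Put
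\[
  T:=\frac1{1-r},\qquad v:=\sum_{n\ge0}a_n^2r^{2n},\qquad
  m:=\frac1v\sum_{n\ge0}na_n^2r^{2n},\qquad s_*:=\ln\frac mv\,.
\]
Here $v$ is the variance of $F$ on the circle $|z|=r$, and $m$ is the expected number of zeros inside it. By \eqref{ass},
\[
  v\asymp T^L,\qquad m\asymp T,\qquad s_*=(1-L)\ln T+O(1).
\]
The two numbers $v$ and $m$ determine the hole probability to the following precision.

\begin{thm}\label{t:gen}
Under assumption \eqref{ass} there is $\alpha>0$ such that, as $r\to1$,
\[
  -\ln\P\{\Hole(r)\}=v\Big[\ln\frac mv+1+O(T^{-\alpha})\Big].
\]
\end{thm}

Theorems~\ref{t:hyp} and~\ref{t:gen} are proved in Section~\ref{s:end}.

\subsection{Conditioning on the value at the origin}\label{s:cond}

Since $F$ and $e^{i\varphi}F$ have the same law, the conditional probability of a hole given $F(0)$ depends only on $|F(0)|$. Write
\[
  h(s):=\P\{\Hole(r)\mid F(0)=\sqrt{sv}\,\},\qquad s>0 .
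\]
For $s$ near $s_*$, the conditional mean number of zeros is about $me^{-s}=T^{L+o(1)}$. The next theorem says that the zeros are absent with the probability that a Poisson law would predict.

\begin{thm}\label{t:cond}
Assume \eqref{ass}. There is $\alpha>0$ such that for all large $T$ and all $u$ with $|u-s_*|\le\sqrt{\ln T}$,
\begin{align}
  \ln h(u)&\ge-(1+T^{-\alpha})\,me^{-u},\label{low}\\
  \sup_{0<s\le u}\ln h(s)&\le-(1-T^{-\alpha})\,me^{-u}.\label{up}
\end{align}
\end{thm}

As a consequence, the hole fixes the modulus of $F(0)$.

\begin{cor}\label{c:F0}
Assume \eqref{ass}. There is $\alpha>0$ such that for large $T$
\[
  \P\Big\{\Big|\frac{|F(0)|^2}{v}-\ln\frac mv\Big|>T^{-\alpha}\ \Big|\ \Hole(r)\Big\}
  \le\exp(-T^{\alpha}).
\]
\end{cor}

\section{Proof of Theorem~\ref{t:cond}}\label{s:main}

\subsection{Preliminaries}

The proof uses a small parameter $\gamma>0$. The letters $c,C$ denote positive constants that depend only on $L,\theta,\Theta$ and \emph{not} on $\gamma$. We choose $\gamma$ so small that $10\gamma<1-L$ and that
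\begin{equation}\label{gamma}
  T^{5\gamma}e^{-cs_*}\to0
\end{equation}
for each of the finitely many constants $c$ for which \eqref{gamma} is invoked. The letter $\alpha$ denotes a positive exponent that may depend on $\gamma$. The values of $c,C,\alpha$ may change between occurrences, and $T$ is always sufficiently large. Centered complex Gaussian vectors are circularly symmetric; we identify $\CC^N$ with $\mathbb R^{2N}$ when quoting real results.

We need four known inequalities.

\smallskip\noindent
\emph{Correlation inequality} \cite{Royen,LM}. For a centered Gaussian vector $Y$ and closed convex symmetric sets $K_1,\dots,K_J$,
\begin{equation}\label{gci}
  \P\{Y\in K_1\cap\dots\cap K_J\}\ge\prod_j\P\{Y\in K_j\}.
\end{equation}

\noindent
\emph{Decoupling inequality} \cite[Theorem 1]{CDP}; an earlier version is in \cite{KLS}. Let $X=(X_1,\dots,X_J)$ be a centered Gaussian vector composed of subvectors $X_j$. If $\Cov X\le p\operatorname{diag}(\Cov X_1,\dots,\Cov X_J)$ with $p\ge1$, then for measurable $f_j\ge0$,
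\begin{equation}\label{dec}
  \E\prod_jf_j(X_j)\le\prod_j\big(\E f_j(X_j)^p\big)^{1/p}.
\end{equation}

\noindent
\emph{Lov\'asz local lemma} \cite[Lemma 5.1.1]{AS}. Let the events $B_j$ be indexed by the vertices of a finite graph, each being independent of the family of its non-neighbours. If $x_j\in[0,1)$ and $\P(B_j)\le x_j\prod_{i\sim j}(1-x_i)$ for all $j$, then $\P(\bigcap_jB_j^c)\ge\prod_j(1-x_j)$.

\smallskip\noindent
\emph{Concentration inequality} \cite{Ledoux}. A function of $(\zeta_n)$ that is $\lambda$-Lipschitz for the $\ell_2$-norm exceeds its mean, or its median, by more than $x$ with probability at most $e^{-x^2/(2\lambda^2)}$.

\smallskip
We also record a crude maximal inequality. Let $f$ be a centered Gaussian analytic function in the unit disc with $\E|f|^2\le\sigma^2$ on the circle $|z|=1-\frac1{2T}$. Then
\begin{equation}\label{sup}
  \P\Big\{\max_{|z|\le r}|f|>x\sigma\Big\}\le8Te^{-x^2/2}.
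\end{equation}
Indeed, $\exp(|f|^2/2\sigma^2)$ is subharmonic. By the Poisson formula, its maximum over $|z|\le r$ is at most $4T$ times its mean over that circle, and this mean has expectation at most $2$.

\subsection{Avoiding many rare events}

The following estimate is the source of the exact constants. It needs a well-conditioned covariance matrix, but no rate of decay of correlations.

\begin{prop}\label{p:poi}
Let $W,Y$ be independent centered Gaussian vectors in $\CC^N$ with $\Cov W=\theta I$ and $\theta I\le\Cov Y\le(\Theta-\theta)I$, and let $\Xi=W+Y$. For $1\le j\le J$, let $E_j\subset\CC^N$ be a Borel set determined by the coordinates in an index set $I_j$. Put
\[
  \mu:=\sum_j\P\{\Xi\in E_j\},\qquad \pi_0:=\P\{\Xi\notin E_1\cup\dots\cup E_J\},
\]
and let $0<\eps\le1/8$.

{\rm(a)} Assume that $J$ is even and that $I_j$ meets no other index set except $I_{j\pm1}$, indices being taken modulo $J$. Let $K_j$ be closed convex symmetric sets such that $\P\{W+y\in E_j\}\le\eps$ for all $y\in K_j$. Then
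\[
  \ln\pi_0\ge-(1+C\eps)\mu+C\sum_j\ln\P\{Y\in K_j\}.
\]

{\rm(b)} Assume that the $I_j$ are disjoint and $\P\{\Xi\in E_j\}\le\eps$ for all $j$. Then
\[
  \ln\pi_0\le-(1-C\eps^{c})\mu .
\]
\end{prop}

\begin{proof}
Let $\Lambda:=\Theta/\theta\ge2$ and $q_j:=\P\{\Xi\in E_j\mid Y\}$. The variable $q_j$ depends only on the coordinates of $Y$ in $I_j$. Since $\theta I\le\Cov Y\le\Theta I$, inequality \eqref{dec} holds with $p=\Lambda$ for any disjoint groups of coordinates of $Y$.

(a) We may assume that all $\P\{Y\in K_j\}$ are positive. Let $\KK:=\{Y\in\bigcap_jK_j\}$ and $Q:=\sum_j\min(q_j,\eps)$. On $\KK$ we have $q_j\le\eps$ for all $j$. The coordinates of $W$ are independent, so given $Y$ the local lemma applies on $\KK$ with $x_j=(1+8\eps)q_j\le2\eps$, because $(1+8\eps)(1-2\eps)^2\ge1$. Together with Jensen's inequality it gives
\[
  \pi_0\ge\E\big[\mathbf 1_\KK\,e^{-(1+C\eps)Q}\big]
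  \ge\P(\KK)\exp\big(-(1+C\eps)\,\E[Q\mid\KK]\big).
\]
Separate even and odd $j$ by the Cauchy--Schwarz inequality and apply \eqref{dec} to each class. Using $e^x\le1+xe^x$, we get
\[
  \E e^Q\le\prod_j\big(\E e^{2\Lambda\min(q_j,\eps)}\big)^{1/(2\Lambda)}
  \le e^{(1+C\eps)\mu}.
\]
Hence $\E[Q\mid\KK]\le\ln\E[e^Q\mid\KK]\le(1+C\eps)\mu-\ln\P(\KK)$. It remains to bound $\P(\KK)$ from below by \eqref{gci}.

(b) Let $W'$ be an independent copy of $W$ and let $\Sigma:=\Cov\Xi\le\Theta I$. The covariance of the pair $(W+Y,W'+Y)$ acts as $2\Sigma-\theta I$ on vectors $(x,x)$ and as $\theta I$ on vectors $(x,-x)$. Both matrices are at most $p\Sigma$ with $p=2-1/\Lambda$. Thus \eqref{dec} yields
\[
  \E q_j^2=\P\{W+Y\in E_j,\ W'+Y\in E_j\}\le(\E q_j)^{2/p}\le\eps^{c}\,\E q_j .
\]
The events are independent given $Y$. By \eqref{dec} and $(1-q)^\Lambda\le1-\Lambda q+\Lambda^2q^2$,
\[
  \pi_0=\E\prod_j(1-q_j)\le\prod_j\big(\E(1-q_j)^\Lambda\big)^{1/\Lambda}
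  \le\exp\Big(-\sum_j\big(\E q_j-\Lambda\,\E q_j^2\big)\Big).\qedhere
\]
\end{proof}

\subsection{Splitting the spectrum}

Set
\[
  M:=T^{1-\gamma},\quad N:=\lceil T^2\rceil,\quad J:=2\lceil T^{1-3\gamma}\rceil,\quad
  \eta:=T^{-\gamma L/8},\quad \Delta:=\eta\sqrt v .
\]
The number $\Delta$ will be the tolerated error in the values of $F$; note that $\Delta\to\infty$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and put $\chi_n:=\chi(n/M)$. With an independent copy $(\zeta_n')$ of $(\zeta_n)$, we may realize $F$ as a sum of three independent functions, $F=G+H+R$, where
\[
  G=\sum_{n\le2M}a_n\sqrt{1-\chi_n^2}\,\zeta_nz^n,\qquad
  H=\sum_{n<N}a_n\chi_n\zeta_n'z^n,\qquad
  R=\sum_{n\ge N}a_n\zeta_nz^n .
\]
Conditioning on $F(0)=G(0)=\zeta_0$ affects only the constant term of $G$.

Let $r_0:=1-2/T$. A \emph{sector of width $\ell$} is the part of the annulus $r_0\le|z|\le r$ in which $\arg z$ lies in a closed arc of length $2\pi\ell$. We divide the annulus into consecutive sectors $S_1,\dots,S_J$ of width $1/J$. These are our blocks.

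\subsubsection{Lower frequencies}

We show that $G$ is nearly constant on most blocks, outside an event much less likely than the hole. Let $\osc_jg:=\max_{z,w\in S_j}|g(z)-g(w)|$ and consider the seminorm $\OO(g):=(J^{-1}\sum_j(\osc_jg)^2)^{1/2}$.

\begin{lem}\label{l:low}
We have
\[
  \P\Big\{\max_{|z|\le r}|G-G(0)|\le\eta^2\Delta\Big\}\ge\frac12,\qquad
  \P\{\OO(G)>\eta\Delta\}\le\exp(-T^{1-10\gamma}).
\]
\end{lem}

\begin{proof}
The variance of $G-G(0)$ is at most $CM^L\le C\eta^8v$ in the unit disc, so the first claim follows from \eqref{sup}. In particular, the median of $\OO(G)$ is at most $2\eta^2\Delta$.

Let $g=\sum g_nz^n$ be a polynomial. Then $\osc_jg\le CJ^{-1}\max_{S_j}|g'|$. Bound $|g'|^2$ by its mean over discs of radius $1/T$. These discs lie in the annulus $1-3/T\le|z|\le1$, and the $1/T$-neighbourhoods of the $S_j$ have bounded overlap. Therefore
\[
  \OO(g)^2\le CJ^{-3}\,T\sum_nn^2|g_n|^2 .
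\]
Since $n^2a_n^2\le CT^{1+L}$ for $n\le2M$, the squared Lipschitz constant of $\OO(G)$ as a function of $(\zeta_n)$ is at most $CT^{9\gamma+L-1}$. The concentration inequality bounds the second probability by $\exp(-c\eta^4T^{1-9\gamma})$, and $\eta^4\ge T^{-\gamma/2}$.
\end{proof}

\subsubsection{Main frequencies}

We write $H$ as a moving average with a well localized kernel. All irregularity of $(a_n)$ is moved into the noise. Let $b_n:=a_nn^{(1-L)/2}$ and $\psi_n:=\chi_nn^{(L-1)/2}$ for $n\ge1$, and let $b_0:=\sqrt\Theta$, $\psi_0:=0$. With $\omega:=e^{2\pi i/N}$, define for $0\le k<N$ and $x\in\CC^N$
\[
  \Xi_k:=\frac1{\sqrt N}\sum_{n<N}b_n\zeta_n'\omega^{nk},\qquad
  \Psi(z):=\sum_{n<N}\psi_nz^n,
\]
\[
  H[x](z):=\frac1{\sqrt N}\sum_{k<N}x_k\Psi(z\omega^{-k}).
\]
Fourier inversion gives $H=H[\Xi]$. Splitting $b_n^2=\theta+(b_n^2-\theta)$, we may write $\Xi=W+Y$ with $W,Y$ as in Proposition~\ref{p:poi}. Put $\delta:=\theta/(4\Theta)$. For $|z|\le r$,
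\begin{equation}\label{varWY}
  \E|H[W](z)|^2\le v,\qquad \E|H[Y](z)|^2\le(1-4\delta)v .
\end{equation}

For a sector $S$, let $I(S)$ be the set of $k$ such that $2\pi k/N$ is at angular distance less than $T^{2\gamma-1}$ from the arc of $S$. Let $H_S[x]$ be the polynomial obtained from $H[x]$ by keeping only the terms with $k\in I(S)$.

\begin{lem}\label{l:loc}
If $\|x\|_2\le T^2$, then $|H[x]-H_S[x]|\le1/2$ on $S$, for every sector $S$. Moreover, for each $X\in\{\Xi,W,Y\}$,
\begin{equation}\label{typ}
  \P\{\|X\|_2>T^2\}\le e^{-2T},\qquad
  \P\Big\{\max_{|z|\le r}|H[X]'|>\sqrt v\,T\ln T\Big\}\le e^{-c\ln^2T}.
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $p\ge2$. The $p$-th backward difference of the infinite sequence $(\psi_n)$ vanishes for $n\le M$ and is $O_p(n^{-p})$ otherwise. Hence $|(1-z)^p\sum_{n\ge0}\psi_nz^n|=O_p(M^{1-p})$ in the unit disc. For $|z|\le r$, the terms of this series with $n\ge N$ contribute at most $Te^{-T}$. If $z\in S$ and $k\notin I(S)$, then $|1-z\omega^{-k}|\ge cT^{\gamma}/M$. Taking $p$ large, we obtain $|\Psi(z\omega^{-k})|\le T^{-3}$. The first claim now follows from the Cauchy--Schwarz inequality.

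The first bound in \eqref{typ} follows from $\E\exp(\|X\|_2^2/2\Theta)\le2^N$. The second is \eqref{sup} with $\sigma^2=CvT^2$.
\end{proof}

Let $\Gamma$ be a closed subset of a block $S_j$ on which $\E|H[X]|^2\le\lambda v$, where $1/2\le\lambda\le1$ and $X\in\{\Xi,W,Y\}$. Then for $0\le t\le2s_*$,
\begin{equation}\label{tail}
  \P\Big\{\max_\Gamma|H_{S_j}[X]|\ge\sqrt{tv}-\Delta\Big\}\le T^{4\gamma}e^{-t/\lambda}.
\end{equation}
To see this, take a net in $\Gamma$ of mesh $\eta/(T\ln T)$ with at most $CT^{3\gamma}\eta^{-2}\ln^2T$ points. Outside the two events in \eqref{typ}, the event in \eqref{tail} forces $|H[X]|\ge\sqrt{tv}-3\Delta$ at a point of the net. At any one point this has probability at most $Ce^{-t/\lambda}$, since $\eta\sqrt t\to0$.

Finally, let $v_H(\rho):=\E|H(\rho)|^2$ and $m_H(\rho):=\rho v_H'(\rho)/(2v_H(\rho))$. For $r_0\le\rho\le r$, the weights $\beta_n:=a_n^2\chi_n^2\rho^{2n}\mathbf 1_{\{n<N\}}$ satisfy
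\begin{equation}\label{weights}
  \sum_nn^i\beta_n\le CvT^i\quad(0\le i\le4),\qquad
  \beta_n\ge\frac{cv}T\quad(T\le n\le4T).
\end{equation}
We have
\begin{equation}\label{vH}
\begin{gathered}
  v_H(r)=(1+O(T^{-\alpha}))\,v,\qquad m_H(r)=(1+O(T^{-\alpha}))\,m,\\
  cv\le v_H(r_0)\le(1-c)v,\qquad m_H(r)-m_H(r_0)\ge cT .
\end{gathered}
\end{equation}
The first line holds because $G$ and $R$ carry a fraction $O(T^{-\gamma L})$ of the sums defining $v$ and $mv$. The second line follows from \eqref{weights}. For its last inequality, note that $\rho m_H'(\rho)$ is twice the variance of $n$ under the weights $\beta_n/v_H(\rho)$, and this variance is at least $cT^2$.

\subsubsection{Higher frequencies}

On the circle $|z|=1-\frac1{2T}$ the variance of $R$ is at most $CTe^{-T}$. By \eqref{sup} and \eqref{typ}, the event
\[
  \Omega:=\Big\{\max_{|z|\le r}|R|\le\tfrac12,\ \|\Xi\|_2\le T^2\Big\}
\]
has probability at least $1-e^{-T}$. On $\Omega$, for all sectors $S$ simultaneously,
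\begin{equation}\label{approx}
  |F-G-H_S[\Xi]|\le1\quad\text{on }S .
\end{equation}

\subsection{Zeros in one sector}

In this subsection $S$ is a sector of width $\ell\in[T^{-1},T^{3\gamma-1}]$, and $A\in\CC$ is a constant with $s:=|A|^2/v\le2s_*$. Let $\nu$ be the number of zeros of $A+H$ in $S$.

\begin{lem}\label{l:mom}
We have $cT\ell e^{-s}\le\E\nu\le CT\ell e^{-s}$ and
\begin{equation}\label{second}
  \E\nu(\nu-1)\le C(T\ell)^2e^{-(1+c)s}.
\end{equation}
If $s\ge s_*/2$, then $\E\nu=(1+O(T^{-\alpha}))\,\ell me^{-s}$.
\end{lem}

\begin{proof}
By Jensen's formula, the mean number of zeros of $A+H$ in $|z|\le\rho$ is $\rho\frac{\mathrm d}{\mathrm d\rho}\E\ln|A+H(\rho)|$. For $A\ne0$, averaging over the phase of $H(\rho)$ gives
\[
  \E\ln|A+H(\rho)|=\ln|A|+\frac12\int_{|A|^2/v_H(\rho)}^\infty\frac{e^{-x}}x\dd x .
\]
So this mean number equals $m_H(\rho)e^{-|A|^2/v_H(\rho)}$. The same is true for $A=0$, where $\E\ln|H(\rho)|-\frac12\ln v_H(\rho)$ is constant. By rotation invariance,
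\[
  \E\nu=\ell\Big(m_H(r)e^{-|A|^2/v_H(r)}-m_H(r_0)e^{-|A|^2/v_H(r_0)}\Big).
\]
Both claims about $\E\nu$ follow from \eqref{vH}.

For \eqref{second} we use the Kac--Rice formula \cite[Theorem 6.3]{AW}:
\begin{equation}\label{KR}
  \E\nu(\nu-1)=\int_{S\times S}p_{z,w}\;
  \E\big[\,|H'(z)H'(w)|^2\,\big|\,H(z)=H(w)=-A\big].
\end{equation}
Here the integration is with respect to area in $z$ and $w$, and $p_{z,w}$ is the density of $(H(z),H(w))$ at $(-A,-A)$. The required non-degeneracy is checked below.

Let $z\ne w$ and $|w|\le|z|$. Put $t:=w/z$ and $d:=\min(1,T|1-t|)$, and take the weights $\beta_n$ at $\rho=|z|$. There is an integer $1\le k\le\lceil T\rceil$ with $|1-t^k|\ge d/2$. Indeed, if $|1-t^k|<1/2$ for all $k<\lceil T\rceil$, then
\[
  |1-t^{\lceil T\rceil}|=|1-t|\,\Big|\sum_{0\le k<\lceil T\rceil}t^k\Big|\ge\frac{T|1-t|}2 .
\]
For $T\le n\le2T$ we have $|t|^n\ge c$, and hence $|t^n-t^{n+k}|\ge cd$. By \eqref{weights}, for every $\xi\in\CC$,
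\begin{equation}\label{nondeg}
  \E|H(w)-\xi H(z)|^2=\sum_n\beta_n|t^n-\xi|^2\ge cvd^2 .
\end{equation}

Let $D:=(H(z)-H(w))/d$. Since $|1-t^n|\le d\max(2,n/T)$, we have $\E|D|^2\le Cv$. By \eqref{nondeg}, $\Var(D\mid H(z))\ge cv$. Thus both eigenvalues of the covariance matrix of $(H(z),D)$ lie in $[cv,Cv]$.

Next we bound $\E D\overline{H(z)}=d^{-1}\sum_n\beta_n(1-t^n)$ from below in two ways. Its real part is at least $cvd$, by \eqref{nondeg} with $\xi=1$ and the inequality $1-\operatorname{Re}t^n\ge|1-t^n|^2/2$. If $d<1$, its modulus is also at least $(c-Cd)v$, by \eqref{weights} and the inequality $|1-t^n-n(1-t)|\le n^2|1-t|^2$. So the modulus is at least $cv$ for every $d$. It follows that $\Var(H(z)\mid D)\le(1-c)v$, and therefore
\[
  p_{z,w}\le Cd^{-2}v^{-2}e^{-(1+c)s}.
\]

Under the condition in \eqref{KR}, $H'(z)$ coincides with
\[
  U:=H'(z)-\frac{H(z)-H(w)}{z-w}\,.
\]
By \eqref{weights}, and Taylor's formula when $d<1$, the unconditional variance of $U$ is at most $Cd^2T^2v$. Conditioning on $(H(z),D)=(-A,0)$ does not increase this variance. By the eigenvalue bound, it creates a mean of squared modulus at most $Cs\,\E|U|^2$. The same applies to $H'(w)$. So the conditional expectation in \eqref{KR} is at most $Cd^4T^4v^2(1+s)^2$, and the integrand is at most $CT^4e^{-(1+c)s}$. The area of $S$ is at most $C\ell/T$, which gives \eqref{second}.
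\end{proof}

We need versions of the event $\{\nu\ge1\}$ that are local and stable under perturbations of size $\Delta$. Define
\begin{align*}
  E^+(A,S)&:=\Big\{x:\ \min_S|A+H_S[x]|\le\Delta\Big\},\\
  E^-(A,S)&:=\Big\{x:\ \min_S|A+H_S[x]|=0,\ \ \min_{\partial S}|A+H_S[x]|>\Delta\Big\}.
\end{align*}
Both sets are determined by the coordinates in $I(S)$.

\begin{prop}\label{p:block}
If $s_*/2\le s\le2s_*$, then
\[
  \P\{\Xi\in E^\pm(A,S)\}=(1+O(T^{-\alpha}))\,\ell me^{-s}.
\]
If $s\le s_*/2$ and $\ell=1/T$, then $\P\{\Xi\in E^-(A,S)\}\ge ce^{-s_*/2}$.
\end{prop}

\begin{proof}
Both statements hold for the event $\{\nu\ge1\}$ by Lemma~\ref{l:mom}. For the first, use \eqref{gamma} and
\[
  \E\nu-\E\nu(\nu-1)\le\P\{\nu\ge1\}\le\E\nu .
\]
For the second, use $\P\{\nu\ge1\}\ge(\E\nu)^2/\E\nu^2\ge ce^{-s}$.

Suppose that $\|\Xi\|_2\le T^2$ and $\min_{\partial S}|A+H|>2\Delta$. By Lemma~\ref{l:loc} and Rouch\'e's theorem, $\nu\ge1$ implies $\Xi\in E^-(A,S)\subset E^+(A,S)$. Conversely, $\Xi\in E^+(A,S)$ gives $\min_S|A+H|\le2\Delta$, and then $\nu\ge1$ by the minimum modulus principle. So the three events coincide, and it suffices to prove that
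\begin{equation}\label{bdry}
  \P\Big\{\min_{\partial S}|A+H|\le2\Delta\Big\}\le T^{-\alpha}\,T\ell e^{-s}.
\end{equation}
Take a net in $\partial S$ of mesh $\eta/(T\ln T)$ with at most $CT\ell\eta^{-1}\ln T$ points. Outside the second event in \eqref{typ}, the event in \eqref{bdry} forces $|A+H(z)|\le3\Delta$ at a point $z$ of the net. The variance of $H(z)$ lies in $[cv,v]$, so this has probability at most $C\eta^2e^{-s}$. Summing over the net proves \eqref{bdry}.
\end{proof}

\subsection{Proof of the lower bound}

We condition on $F(0)=A:=\sqrt{uv}$. Let $\Gamma_j$ be the inner arc of $S_j$, where $|z|=r_0$, and put
\[
  E_j:=E^+(A,S_j)\cup\Big\{x:\ \max_{\Gamma_j}|H_{S_j}[x]|\ge A-\Delta\Big\},\qquad I_j:=I(S_j).
\]
Suppose that $\Xi$ lies in none of the $E_j$, that $\Omega$ occurs, and that $|G-A|\le\Delta/2$ on $|z|\le r$. By \eqref{approx}, $|F-A-H_{S_j}[\Xi]|\le\Delta$ on $S_j$. Hence $F$ has no zeros in the annulus. Also $|F-A|<A$ on $|z|=r_0$, so $F$ has no zeros inside this circle either. Since $G$ is independent of $(\Xi,R)$, Lemma~\ref{l:low} gives
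\begin{equation}\label{hpi}
  h(u)\ge\tfrac12\,(\pi_0-e^{-T}),\qquad \pi_0:=\P\{\Xi\notin E_1\cup\dots\cup E_J\}.
\end{equation}

We apply Proposition~\ref{p:poi}(a). Each $I_j$ meets only its two neighbours. By \eqref{tail}, \eqref{vH} and \eqref{gamma}, the second part of $E_j$ has probability at most $T^{4\gamma}e^{-(1+c)u}\le T^{-\alpha}e^{-u}$. As $J\le m$, Proposition~\ref{p:block} yields
\[
  \mu=\sum_j\P\{\Xi\in E_j\}\le(1+T^{-\alpha})\,me^{-u}.
\]
We confine the remainder $Y$ to the closed convex symmetric sets
\[
  K_j:=\Big\{y:\ \max_{S_j}|H_{S_j}[y]|\le(1-\delta)A\Big\}.
\]
Every $x\in E_j$ satisfies $\max_{S_j}|H_{S_j}[x]|\ge A-\Delta$. So for $y\in K_j$, by \eqref{varWY}, \eqref{tail} and \eqref{gamma},
\[
  \P\{W+y\in E_j\}\le\P\Big\{\max_{S_j}|H_{S_j}[W]|\ge\delta A-\Delta\Big\}
  \le T^{4\gamma}e^{-\delta^2u}\le T^{-\gamma}=:\eps .
\]
Since $(1-\delta)^2\ge(1+2\delta)(1-4\delta)$, the same three estimates give
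\[
  \P\{Y\notin K_j\}\le T^{4\gamma}e^{-(1+2\delta)u}\le T^{-\alpha}e^{-u}.
\]
Thus $\sum_j\ln\P\{Y\in K_j\}\ge-T^{-\alpha}me^{-u}$, that is, the confinement has negligible cost. Proposition~\ref{p:poi}(a) now shows that $\ln\pi_0\ge-(1+T^{-\alpha})me^{-u}$. Because $me^{-u}=T^{L+o(1)}$, inequality \eqref{hpi} proves \eqref{low}.

\subsection{Proof of the upper bound}

\subsubsection{The logarithmic mean of the lower frequencies}

We first show that on the hole event $|G|$ cannot be much larger than $|F(0)|$ in geometric mean. Let $\tau:=T^{-\gamma}$, $z_x:=re^{2\pi ix}$ and
\[
  \LL(f):=\int_0^1\ln\max\Big(\frac{|f(z_x)|^2}v,\ \tau^2\Big)\dd x .
\]

\begin{lem}\label{l:log}
Conditionally on $G$, with probability at least $1-\exp(-T^{1-10\gamma})$,
\[
  \int_0^1\ln\frac{|F(z_x)|^2}v\dd x\ge\LL(G)-3\tau .
\]
\end{lem}

\begin{proof}
Throughout the proof $G$ is fixed. The left-hand side equals $\LL(F)-2V$, where
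\[
  V:=\int_0^1\ln^+\frac{\tau\sqrt v}{|F(z_x)|}\dd x .
\]
The function $\xi\mapsto\ln\max(|\xi|^2/v,\tau^2)$ is subharmonic, so $\E\LL(F)\ge\LL(G)$. It is also Lipschitz with constant $2/(\tau\sqrt v)$. By Parseval's identity, the squared Lipschitz constant of $\LL(F)$ as a function of the Gaussian coefficients of $H+R$ is at most
\[
  \frac{4}{\tau^2v}\max_{n>M}a_n^2\le CT^{3\gamma-1}.
\]
Therefore $\P\{\LL(F)<\LL(G)-\tau\}\le\exp(-cT^{1-5\gamma})$.

Let $K:=\lceil T\rceil$. By \eqref{weights}, we can split off from $H$ an independent summand with the law of $\sqrt{cv/K}\sum_{K\le n<2K}\zeta_n(z/r)^n$. For fixed $x$, its values at the points $z_{x+k/K}$, $0\le k<K$, are independent with variance $cv$. Such a value $\xi$ has density at most $C/v$, so
\[
  \E\max\Big(1,\frac{\tau\sqrt v}{|a+\xi|}\Big)\le1+C\tau^2\qquad\text{for all }a\in\CC .
\]
By Jensen's inequality,
\[
  \E e^{KV}\le\int_0^1\E\prod_{k<K}\max\Big(1,\frac{\tau\sqrt v}{|F(z_{x+k/K})|}\Big)\dd x
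  \le e^{C\tau^2K}.
\]
Hence $\P\{V>\tau\}\le e^{-\tau T/2}$, and the lemma follows.
\end{proof}

\subsubsection{Conclusion of the proof}

We condition on $F(0)=\sqrt{sv}$ with $0<s\le u$. On $\Hole(r)$ the function $\ln|F|$ is harmonic in a neighbourhood of the disc $|z|\le r$, so the integral in Lemma~\ref{l:log} equals $\ln s$. Call $G$ \emph{admissible} if
\[
  \LL(G)\le\ln u+3\tau\qquad\text{and}\qquad\OO(G)\le\eta\Delta .
\]
By Lemmas~\ref{l:low} and~\ref{l:log},
\begin{equation}\label{red}
  h(s)\le\sup_{G\ \mathrm{admissible}}\P\{\Hole(r)\cap\Omega\mid G\}+3\exp(-T^{1-10\gamma}).
\end{equation}

Fix an admissible $G$. Let $A_j$ be the value of $G$ at a point of the outer arc of $S_j$ where $|G|$ is minimal, and put
\[
  s_j:=\max(|A_j|^2/v,\ \tau^2),\qquad y_j:=1-u\ln(s_j/u).
\]
Then $J^{-1}\sum_j\ln s_j\le\LL(G)$, so $J^{-1}\sum_jy_j\ge1-3u\tau$. Also $y_j\le C\ln^2T$ for all $j$. Call $j$ \emph{good} if $\osc_jG\le\Delta/2$ and $y_j>0$. At most $4\eta^2J$ indices violate the first condition. Consequently,
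\begin{equation}\label{good}
  \frac1J\sum_{j\ \mathrm{good}}y_j\ge1-T^{-\alpha}.
\end{equation}

Remove from $S_j$ an angle $T^{2\gamma-1}$ on each side. The remaining sectors $S_j'$ have width $(1-O(T^{-\gamma}))/J$, and the sets $I(S_j')$ are disjoint. We claim that for each good $j$ there is a sector $S_j''\subset S_j'$ with
\begin{equation}\label{pj}
  \P\{\Xi\in E^-(A_j,S_j'')\}\ge p_j:=(1-T^{-\alpha})\,\frac{me^{-u}}J\,y_j .
\end{equation}
Note that $p_j\le T^{L-1+3\gamma+o(1)}$, and that $y_j>0$ implies $s_j\le2s_*$.

If $s_j\ge s_*/2$, take $S_j''=S_j'$. The function $x\mapsto\exp(-e^x)$ is convex on $[0,\infty)$, and its tangent at $\ln u$ gives $e^{-s_j}\ge e^{-u}y_j$. So \eqref{pj} follows from the first part of Proposition~\ref{p:block}. If $s_j<s_*/2$, take any $S_j''\subset S_j'$ of width $1/T$. The second part of that proposition bounds the probability from below by $cT^{(L-1)/2}$, which exceeds $p_j$. This proves the claim.

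Since Gaussian laws have no atoms, we can choose $E_j\subset E^-(A_j,S_j'')$, determined by the coordinates in $I(S_j')$, with $\P\{\Xi\in E_j\}=p_j$. On $\Omega$, inequality \eqref{approx} gives
\[
  |F-A_j-H_{S_j''}[\Xi]|\le\Delta\quad\text{on }S_j''
\]
for every good $j$. If moreover $\Xi\in E_j$, then $F$ has a zero in $S_j''$ by Rouch\'e's theorem. So on $\Hole(r)\cap\Omega$ the vector $\Xi$ avoids all these $E_j$. By Proposition~\ref{p:poi}(b) and \eqref{good},
\[
  \ln\P\{\Hole(r)\cap\Omega\mid G\}\le-(1-T^{-\alpha})\sum_{j\ \mathrm{good}}p_j
  \le-(1-T^{-\alpha})\,me^{-u}.
\]
The last term in \eqref{red} is negligible, because $1-10\gamma>L$. This proves \eqref{up} and completes the proof of Theorem~\ref{t:cond}.\hfill$\square$

\section{Proof of Theorems~\ref{t:hyp} and~\ref{t:gen}}\label{s:end}

Let $\alpha<L$ be a fixed exponent for which Theorem~\ref{t:cond} holds, and let $w:=\sqrt{\ln T}$. Since $|F(0)|^2$ is a standard exponential variable,
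\begin{equation}\label{int}
  \P\{\Hole(r)\}=\int_0^\infty ve^{-vs}h(s)\dd s .
\end{equation}
Write $s=s_*+x$, so that $me^{-s}=ve^{-x}$. The range $x>w$ contributes at most $e^{-v(s_*+w)}$. By \eqref{up} with $u=s_*-w$, the range $x<-w$ contributes at most $\exp(-ve^w/2)$, which is smaller still. For $|x|\le w$, Theorem~\ref{t:cond} gives
\[
  e^{-vs}h(s)=\exp\Big(-v\big[s_*+x+e^{-x}+O(T^{-\alpha/2})\big]\Big).
\]
We have
\begin{equation}\label{min}
  x+e^{-x}\ge1+\tfrac13\min(x^2,1),
\end{equation}
with equality at $x=0$. This bounds \eqref{int} from above. Integrating over $0\le x\le1/v$ bounds it from below. Together these bounds give
\[
  -\ln\P\{\Hole(r)\}=v\big[s_*+1+O(T^{-\alpha/2})\big],
\]
which is Theorem~\ref{t:gen}.

By \eqref{min}, the range $|x|>T^{-\alpha/5}$ contributes to \eqref{int} a fraction at most $\exp(-cvT^{-2\alpha/5})\le\exp(-T^{\alpha/5})$. This proves Corollary~\ref{c:F0}.

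Finally, the coefficients \eqref{hyp} are positive, with $a_0=1$ and $a_n^2\sim n^{L-1}/\Gamma(L)$, so they satisfy \eqref{ass}. In this case
\[
  v=\frac1{(1-r^2)^L},\qquad m=\frac{Lr^2}{1-r^2},\qquad
  s_*=(1-L)\ln\frac1{1-r^2}+\ln L+O(1-r).
\]
Theorem~\ref{t:hyp} follows.\hfill$\square$

\begin{rem}
Two questions are not answered here. 1) What is the true order of the error term in Theorem~\ref{t:hyp}? We have not tried to optimize $\alpha$. 2) What happens if $L\to1$ and $r\to1$ together, with $(1-L)\ln\frac1{1-r}$ bounded? Then $s_*$ stays bounded, and the zeros are no longer rare on a block, so Proposition~\ref{p:poi} does not apply.
\end{rem}

\end{document}
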